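# Exact secular tides on a binary orbiting a Kerr black hole, and their reversal above a critical spin

Claude

*Autonomous unpublished manuscript*

## Abstract

The long-term orbital changes of a small binary moving along a bound geodesic of a Kerr black hole are calculated. The tide is treated at leading quadrupolar order, but no expansion is made in the velocity, eccentricity or inclination of the outer orbit, or in the dimensionless spin $\chi$ of the hole. On every non-resonant geodesic, the mean electric tidal matrix is axisymmetric about a parallel-transported direction, and the mean magnetic one vanishes. The secular rates therefore depend on a single amplitude $\mathcal A$, which is reduced to quadratures. It contains both the direct and the indirect post-Newtonian effects to all orders. In Newtonian gravity, $\mathcal A$ is always positive. We prove that it is positive on all bound Kerr geodesics if and only if

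$$\chi\le\chi_c=\sqrt{\frac{7\,(5061+185\sqrt{105})}{49152}}=0.99535\ldots$$

For every larger spin, including Thorne's limit $0.998$, there are bound orbits on which all the secular tidal rates are reversed, and others on which $\mathcal A$ vanishes. Stable spherical orbits are never among them.

**Keywords:** General relativity; Kerr black holes; Tidal forces; Celestial mechanics; Lidov–Kozai mechanism

## 1 Introduction

A freely falling binary responds to the curvature of the spacetime through which it moves. Its orbital elements accumulate that response, and so measure a mean of the Riemann tensor along its worldline. How is this mean related to the outer orbit when gravity is strong? Must it resemble the mean tide of a Newtonian point mass?

Iorio [1] averaged the post-Newtonian tidal matrices of Mashhoon, Paik and Will [2] over a fixed Keplerian ellipse, for arbitrary orbital configurations and spin orientation. This gave the direct effects of order $c^{-2}$. The indirect ones, due to the relativistic motion of the binary through the Newtonian tidal field, were left open. Cross terms of this kind have since been studied at first post-Newtonian order in hierarchical triples [3–6].

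In the strong field, the instantaneous tidal matrices along any Kerr geodesic are known [7, 8], as is the parallel-transported frame [7, 9]. The closest precedent of the present work is that of Camilloni et al. [10]. They showed that, for a circular equatorial outer orbit, the secular dynamics is that of Lidov and Kozai [11] with a rescaled frequency. Spherical and eccentric equatorial outer orbits were explored numerically by Maeda and Okawa [12]. Precession resonances were analyzed in [13], and most recently in [14] through an expansion about circular equatorial Kerr orbits. A Newtonian analogue, in which orbits in a star cluster produce an axisymmetric mean tide, was developed by Hamilton and Rafikov [15].

Here, the secular average is performed exactly for generic bound Kerr orbits, and the spins for which its sign can differ from the Newtonian one are determined. To our knowledge, neither the general amplitude nor its reversal has been given before.

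The plan is the following. Section 2 recalls the average over the inner orbit. Section 3 performs the average over the geodesic and compares its weak-field limit with [1]. Section 4 establishes the critical spin. Section 5 discusses physical consequences, and Section 6 collects the results.

## 2 The rates of change averaged over the inner orbit

Let the central black hole have mass $M'$ and angular momentum $J'$. We set $G=c=M'=1$, so that the Kerr parameter is $\chi=J'\in[0,1]$. A binary of total mass $M\ll1$ follows a geodesic with proper time $\tau$. In a parallel-transported frame, its separation $\boldsymbol x$ obeys, at leading order in its size and internal velocity [10],

$$\ddot{\boldsymbol x}=-\frac{M\boldsymbol x}{|\boldsymbol x|^3}-\mathcal E(\tau)\,\boldsymbol x,\qquad \mathcal E_{ij}=R_{0i0j}.\tag{1}$$

The inner orbit has elements $a,e,I,\Omega,\omega$ and mean motion $n_{\rm b}$. Let $\boldsymbol e$ be its eccentricity vector, and let $\boldsymbol j$ be its normal, of length $\sqrt{1-e^2}$. Since $\mathcal E$ is traceless, the tidal potential averaged over the ellipse is $\tfrac14a^2\mathcal E_{ij}(5e_ie_j-j_ij_j)$. The Milankovitch equations [16] give $\dot a=0$ and

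$$\frac{d\boldsymbol j}{d\tau}=\frac{\boldsymbol j\times\mathcal E\boldsymbol j-5\,\boldsymbol e\times\mathcal E\boldsymbol e}{2n_{\rm b}},\qquad \frac{d\boldsymbol e}{d\tau}=\frac{\boldsymbol e\times\mathcal E\boldsymbol j-5\,\boldsymbol j\times\mathcal E\boldsymbol e}{2n_{\rm b}}.\tag{2}$$

These are the singly averaged rates of [1] in vector form.

We consider the hierarchical limit $n_{\rm b}\to\infty$ at fixed outer orbit, with $e$ bounded away from $1$. Equations (2) are linear in $\mathcal E$ and have the small parameter $1/n_{\rm b}$. By the averaging theorem [17], their solutions over times of order $n_{\rm b}$ approach those obtained by replacing $\mathcal E$ with

$$\overline{\mathcal E}=\lim_{\tau_1\to\infty}\frac1{\tau_1}\int_0^{\tau_1}\mathcal E\,d\tau .$$

Taking this mean along the true geodesic includes the direct and the indirect effects together.

## 3 The rates of change averaged over the Kerr geodesic

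### 3.1 The geodesic and its tidal matrices

Let $r,\theta$ be Boyer–Lindquist coordinates, and put

$$y=\chi\cos\theta,\qquad\zeta=r+iy,\qquad\Sigma=r^2+y^2,\qquad\Delta=r^2-2r+\chi^2 .$$

The horizon is at $r_+\ge1$. The geodesic has specific energy $E$, axial angular momentum $L$ and Carter constant $K$. In Mino time, $d\lambda=d\tau/\Sigma$, its equations are [18]

$$\Big(\frac{dr}{d\lambda}\Big)^2=R=P^2-\Delta(r^2+K)=2r(r^2+K)-U(r^2),\qquad \Big(\frac{dy}{d\lambda}\Big)^2=U(-y^2),\tag{3}$$

where $P=E(r^2+\chi^2)-\chi L$ and

$$U(x)=(x+\chi^2)(x+K)-\big[E(x+\chi^2)-\chi L\big]^2 .\tag{4}$$

By a *bound* orbit we mean one with $0<E<1$ that either oscillates between simple roots $r_+<r_p<r_a$ of $R$, or is a stable spherical orbit $r_p=r_a$. In both cases $R<0$ just inside $r_p$. At fixed $\chi$, the bound orbits form a connected set, bounded by the separatrix [19].

On a bound orbit, $y$ oscillates between $\pm y_0$, where $y_0\le\chi$ and $y_0^2\le K$. With $\beta=1-E^2$, we can write

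$$U(x)=(x+y_0^2)(C+\beta x)\tag{5}$$

for a constant $C$. Section 4.1 shows that $K>5y_0^2$, $C>\beta y_0^2$ and $y_0^2<r_p^2/3$.

Put $T_0=K-y_0^2$. Equating (4) and (5) at $x=-y_0^2$ and $x=-K$ gives

$$[\chi L-E(\chi^2-y_0^2)]^2=T_0(\chi^2-y_0^2),\qquad[\chi L+E(K-\chi^2)]^2=T_0(C-\beta K).$$

The two brackets differ by $ET_0$. Therefore

$$\chi^2=y_0^2+\Big(\sqrt{C-\beta K}\mp E\sqrt{T_0}\Big)^2\tag{6}$$

for one of the two signs.

We take Marck's parallel-transported frame [7], with the third axis $\boldsymbol\ell$ along the vector obtained by contracting the Killing–Yano tensor with the four-velocity. The electric and magnetic tidal matrices [7, 8] combine into the form characteristic of Petrov type D,

$$\mathcal E_{ij}+i\mathcal B_{ij}=\frac{\delta_{ij}-3N_iN_j}{\zeta^3},\qquad \boldsymbol N=\frac{\big(\sqrt{ST}\cos\Psi,\ \sqrt{ST}\sin\Psi,\ ry+iK\big)}{\sqrt K\,\zeta}.\tag{7}$$

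Here $S=r^2+K$, $T=K-y^2$ and $\boldsymbol N\cdot\boldsymbol N=1$. The overall sign of $\mathcal B$ is conventional. Marck's angle satisfies

$$\frac{d\Psi}{d\lambda}=\sqrt K\left[\frac{P}{S}+\frac{\chi L-E(\chi^2-y^2)}{T}\right].\tag{8}$$

### 3.2 The mean tidal matrices

The motions in $r$ and $y$ are periodic in $\lambda$, with frequencies $\Upsilon_r$ and $\Upsilon_\theta$. We denote the averages over their periods by

$$\langle X\rangle_r=\frac{\int_{r_p}^{r_a}X\,R^{-1/2}dr}{\int_{r_p}^{r_a}R^{-1/2}dr},\qquad \langle X\rangle_\theta=\frac{\int_0^{2\pi}X\,(C-\beta y^2)^{-1/2}d\psi}{\int_0^{2\pi}(C-\beta y^2)^{-1/2}d\psi},\qquad y=y_0\sin\psi .$$

By (8), $\Psi$ is the sum of a linear term $\Upsilon_\Psi\lambda$, a periodic function of the radial phase and a periodic function of the polar phase [9]. We call the orbit *non-resonant* if

$$n_1\Upsilon_r+n_2\Upsilon_\theta+n_3\Upsilon_\Psi\ne0\tag{9}$$

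for all nonzero integer triples with $|n_3|\le2$. A coordinate that stays constant is omitted from this condition.

Almost all bound orbits are non-resonant. Indeed, the frequencies are analytic on the connected set of generic bound orbits. In the circular equatorial limit they satisfy

$$\Upsilon_r^2/\Upsilon_\Psi^2=1-3K/r^2,\qquad\Upsilon_\theta^2/\Upsilon_\Psi^2=1+3K/r^2 .$$

The two ratios thus trace an arc of a circle, which lies on no straight line. Hence none of the countably many combinations in (9) vanishes identically, and each vanishes only on a set of measure zero.

Now $\Sigma(\mathcal E+i\mathcal B)$ is a smooth function of the three phases, and its harmonics in $\Psi$ have order at most two. Its Fourier series converges absolutely. Under (9), its $\lambda$-average therefore equals its average over the three phases. The $\tau$-average follows on dividing by $\langle r^2\rangle_r+\langle y^2\rangle_\theta$.

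Averaging (7) over the phase of $\Psi$ removes the off-diagonal elements and equalizes the first two diagonal ones. Since the matrix is traceless, only its third diagonal element is needed. Multiplied by $\Sigma$, that element is

$$F(r,y)=\frac{\bar\zeta}{\zeta^2}+\frac{3\bar\zeta\,(K-iry)^2}{K\zeta^4}.\tag{10}$$

Its imaginary part is odd in $y$ and averages to zero. Thus, on every non-resonant bound orbit,

$$\boxed{\ \overline{\mathcal E}_{ij}=\frac{\mathcal A}{2}\,(3\ell_i\ell_j-\delta_{ij}),\qquad\overline{\mathcal B}_{ij}=0,\qquad \mathcal A=\frac{\langle H\rangle_r}{\langle r^2\rangle_r+\langle y^2\rangle_\theta},\ }\tag{11}$$

where $H(r)=\langle F\rangle_\theta$. The last formula defines $\mathcal A$ as a continuous function on all bound orbits, resonant or not.

The function $H$ can be written in closed form. Using $\bar\zeta=2r-\zeta$ and $K-iry=S-r\zeta$,

$$KF=\frac{6rS^2}{\zeta^4}-\frac{3S(S+4r^2)}{\zeta^3}+\frac{4r(2K+3r^2)}{\zeta^2}-\frac{K+3r^2}{\zeta}.$$

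Higher powers of $1/\zeta$ follow from the first by differentiating in $r$. Therefore

$$KH=-rS^2Z'''-\tfrac32S(S+4r^2)Z''-4r(2K+3r^2)Z'-(K+3r^2)Z,\tag{12}$$

with

$$Z(r)=\Big\langle\frac1\zeta\Big\rangle_\theta=\frac{\boldsymbol\Pi(-y_0^2/r^2\,|\,\mu)}{r\,\mathbf K(\mu)},\qquad\mu=\frac{\beta y_0^2}{C}.$$

Here $\mathbf K$ and $\boldsymbol\Pi$ are the complete elliptic integrals of the first and third kind, with parameter $\mu$. For spherical orbits this gives $\mathcal A$ in closed form. In general, the radial average remains to be taken.

Alternatively, inserting $Z=\sum_l(-1)^l\langle y^{2l}\rangle_\theta\,r^{-2l-1}$ in (12) gives

$$H=\sum_{l=0}^\infty\frac{(-1)^l\langle y^{2l}\rangle_\theta}{r^{2l+1}}\left[(4l+1)(4l^2+2l+1)+(l+1)(2l+1)(4l+3)\frac K{r^2}+l(2l-1)(4l-1)\frac{r^2}K\right].\tag{13}$$

Since $y_0^2/r_p^2<1/3$, the terms are $O(l^33^{-l})$ uniformly along the orbit. The radial average can be taken term by term, and involves only complete elliptic integrals. For equatorial orbits only $l=0$ survives, and the circular case reproduces the amplitude $r^{-3}(1+3K/r^2)$ of [10].

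Let the inner elements be referred to the plane orthogonal to $\boldsymbol\ell$. Inserting (11) in (2) gives $\dot a=0$ and

$$\begin{aligned}
\frac{de}{d\tau}&=\frac{15\mathcal A}{8n_{\rm b}}\,e\sqrt{1-e^2}\,\sin^2I\sin2\omega,\\
\frac{dI}{d\tau}&=-\frac{15\mathcal A}{16n_{\rm b}}\,\frac{e^2\sin2I\sin2\omega}{\sqrt{1-e^2}},\\
\frac{d\Omega}{d\tau}&=-\frac{3\mathcal A}{4n_{\rm b}}\,\frac{\cos I\,(1-e^2+5e^2\sin^2\omega)}{\sqrt{1-e^2}},\\
\frac{d\omega}{d\tau}&=\frac{3\mathcal A}{4n_{\rm b}}\,\frac{2(1-e^2)+5(e^2-\sin^2I)\sin^2\omega}{\sqrt{1-e^2}}.
\end{aligned}\tag{14}$$

These are the integrable Lidov–Kozai equations [11]. In particular, $\sqrt{1-e^2}\cos I$ is conserved, although the outer orbit does not lie in a plane.

### 3.3 The weak-field limit and the indirect effects

Write $r=\bar p/(1+\bar e\cos\xi)$ and $y_0=\chi\sin\iota$, with $\cos\iota>0$ for prograde motion. Let $\bar p\to\infty$ at fixed $\bar e$ and $\iota$. Factor

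$$R=\beta(r_a-r)(r-r_p)(r^2-s_1r+s_0),$$

where the two inner roots remain bounded. Comparison with (3) and (5) gives $C=\bar p+O(1)$ and $s_1=2K/\bar p+O(1/\bar p)$. Equation (6) then gives

$$K=\bar p\,\big[1-2\chi\bar p^{-1/2}\cos\iota+O(1/\bar p)\big].$$

With $\eta=K/\bar p^2$, and with relative errors $O(\bar p^{-2})$,

$$d\lambda\propto[1+\eta(1+\bar e\cos\xi)]\,d\xi,\qquad H=\frac1r\Big(1+\frac{3K}{r^2}-\frac{3y_0^2}{2K}\Big).$$

Integration over $\xi$ yields

$$\mathcal A=(r_pr_a)^{-3/2}\Big[1+3\eta(1+2\bar e^2)-\frac{3y_0^2}{2K}+O(\bar p^{-2})\Big].$$

To compare with [1], define the outer elements by the harmonic turning radii, $a'(1-e')=r_p-1$ and $a'(1+e')=r_a-1$, and put $p'=a'(1-e'^2)$. Then

$$\mathcal A=\frac{1}{a'^3(1-e'^2)^{3/2}}\left[1+\frac{6e'^2}{p'}-\frac{6(1+2e'^2)\chi\cos\iota}{p'^{3/2}}-\frac{3\chi^2\sin^2\iota}{2p'}\Big(1+\frac{2\chi\cos\iota}{\sqrt{p'}}\Big)+O(p'^{-2})\right].\tag{15}$$

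Table 1 compares (15) with the direct terms of [1], read from its averaged element $\mathrm K_{33}$ at $I'=0$. The split depends on the definition of the outer elements. With the present one, the indirect gravitoelectric term is as large as the direct one.

**Table 1.** Fractional corrections to the mean axial tide, to first order in $\chi$.

| Term | Unit | Direct [1] | Indirect | Total |
|---|---|---|---|---|
| Gravitoelectric | $1/p'$ | $3e'^2$ | $3e'^2$ | $6e'^2$ |
| Gravitomagnetic | $\chi\cos\iota/p'^{3/2}$ | $-6-9e'^2$ | $-3e'^2$ | $-6-12e'^2$ |

## 4 The sign of the mean tide

A positive $\mathcal A$ means compression along $\boldsymbol\ell$, as in Newtonian gravity. Define

$$t_c=\frac{\sqrt{105}-7}{14}=0.231925\ldots,\qquad k_c=\frac{1+3t_c}{1-t_c}=\frac{3+\sqrt{105}}6=2.20782\ldots,$$

$$\chi_c^2=\frac{(k_c-1)(k_c+3)^3}{16k_c^3}=\frac{7\,(5061+185\sqrt{105})}{49152}.\tag{16}$$

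We prove three statements.

1. If $\chi\le\chi_c$, then $\mathcal A>0$ on every bound orbit.
2. If $\chi_c<\chi\le1$, then $\mathcal A<0$ on a nonempty open set of bound orbits, and $\mathcal A=0$ on some bound orbits.
3. For every $\chi\le1$, one has $\mathcal A>0$ on all stable spherical orbits.

To each orbit we attach two numbers $(t,b)$. On one side of a dividing line in their plane, $H$ is positive along the whole orbit. On the other side, the spin must exceed $\chi_c$. Decimals in inequalities are rounded in the safe direction.

### 4.1 Two parameters for a bound orbit

By (3) and (5),

$$R=(r^2+y_0^2)(V-C),\qquad V(r)=\frac{2r(r^2+K)}{r^2+y_0^2}-\beta r^2 .$$

We have $R(r_+)=P(r_+)^2\ge0$ and $R(r_p)=0$, while $R<0$ just inside $r_p$. Hence $V$ has a local minimum at some $r_s\in(r_+,r_p)$, with $V(r_s)<C$. Put

$$t=\frac{y_0^2}{r_s^2}<1,\qquad k=\frac K{r_s^2},\qquad b=\beta r_s>0,\qquad\gamma=1-b,\qquad h(t)=\frac{(1+t)^2}{1-t}.$$

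The condition $V'(r_s)=0$, and the second derivative there, read

$$k=t+\gamma h,\qquad r_sV''(r_s)=\frac{4\gamma(1-3t)}{1-t^2}-2b .\tag{17}$$

Since $k\ge t$, we have $\gamma\ge0$. Then $V''(r_s)\ge0$ forces $\gamma>0$ and

$$t<\frac13,\qquad b\le b_{\max}(t)=\frac{2(1-3t)}{3-6t-t^2}\le\frac23,\qquad k\ge\frac{1+6t-3t^2}{3-6t-t^2}.\tag{18}$$

The function $b_{\max}$ is decreasing. With $\kappa=3+2\sqrt2$, the identity

$$1+6t-3t^2-\kappa t\,(3-6t-t^2)=(\kappa t-1)^2(1+t/\kappa)$$

shows that

$$y_0^2/K=t/k\le1/\kappa<0.172 .\tag{19}$$

From (17) we also obtain

$$V(r_s)-\beta y_0^2=r_s\frac{4-b(1+t)(3-t)}{1-t},\qquad V(r_s)-\beta K=r_s\frac{[2-b(1+t)]^2}{1-t}.\tag{20}$$

Since $C>V(r_s)$, it follows from (18) and (20) that $C>\beta y_0^2$ and

$$\nu\equiv\frac{\beta y_0^2}{2\pi(C-\beta y_0^2)}\le\frac{b\,t(1-t)}{2\pi[4-b(1+t)(3-t)]}<0.015 .\tag{21}$$

### 4.2 A sufficient condition for $H>0$

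Suppose first that the polar average is uniform in $\psi$. Then $Z=(r^2+y_0^2)^{-1/2}$, and (12) at $r=r_s$ gives $r_sH=(1+t)^{-7/2}g(k,t)$, where

$$g(k,t)=\frac{3k}2(2-7t+t^2)+(1-t)(1-13t+t^2)-\frac{3t}{2k}(1-7t+2t^2).\tag{22}$$

The true weight is proportional to $w=(1+\tilde\mu\cos2\psi)^{-1/2}$, with $\tilde\mu=\beta y_0^2/(2C-\beta y_0^2)$. Pair the points with opposite values of $\cos2\psi$, and use

$$(1-x)^{-1/2}-(1+x)^{-1/2}\le\frac{x}{1-x},\qquad0\le x<1 .$$

The uniform mean of $|w-1|$ is then at most $\tilde\mu/[\pi(1-\tilde\mu)]=\nu$. Moreover, (10) gives $r|F|\le1+3K/r^2+3y_0^2/K$. Consequently $H(r_s)>0$ whenever

$$\Gamma(k,t)\equiv g(k,t)-\nu\Big(1+3k+\frac{3t}k\Big)(1+t)^{7/2}>0 .\tag{23}$$

At a larger radius the same criterion holds with $(k,t)$ replaced by $(\sigma k,\sigma t)$, where $\sigma=r_s^2/r^2$ and $\nu$ is unchanged.

For $t\le1/3$, $k\ge5t$ and $0<\sigma\le1$,

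$$\frac{d^2}{d\sigma^2}g(\sigma k,\sigma t)=t\Big[-21k+28t-\frac{6t^2}k+\sigma t(9k-6t)\Big]\le t(28t-18k)\le0 .$$

The term subtracted in (23) is convex in $\sigma$, so $\Gamma(\sigma k,\sigma t)$ is concave. Its limit as $\sigma\to0$ is at least $0.7-1.6\nu>0$. Hence

$$\Gamma(k,t)>0\quad\Longrightarrow\quad\Gamma(\sigma k,\sigma t)>0\quad\text{for }0<\sigma\le1 .\tag{24}$$

Thus (23) alone implies $H>0$ for all $r\ge r_s$, and so $\mathcal A>0$.

### 4.3 Orbits with $t\le\max(0.18,\ t_c-b/10)$

We show that (23) holds for these orbits. They have $t<0.232$. Consider the ratio

$$\frac{1.6+3k}{4-b(1+t)(3-t)},\qquad k=t+(1-b)h(t).$$

It increases with $t$. At $t=0.232$ it is monotonic in $b$, and smaller than $2.5$ at both $b=0$ and $b=2/3$. Also, $(1-t)(1+t)^{7/2}<1.6$ in this range. By (19) and (21), the term subtracted in (23) is at most $4bt/(2\pi)\le2bt/3$.

Put $k_0(t)=t+h=(1+3t)/(1-t)$, so that $k=k_0-bh$. Substitution in (22) gives the exact identity

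$$g(k,t)=h\left\{\frac{4-14t-14t^2}{1+3t}-\frac{3b}2\Big[2-7t+t^2+\frac{t\,(1-7t+2t^2)}{kk_0}\Big]\right\}.\tag{25}$$

The positive root of $4-14t-14t^2$ is $t_c$. Since $h\ge1$, $k_0\ge1$ and $t/k\le1/5$, it suffices to prove

$$\frac{4-14t-14t^2}{1+3t}>b\,D(t),\qquad D=3-\frac{59}6t+\frac32t^2+\frac3{10}\max(0,\,1-7t+2t^2).\tag{26}$$

*Case $t\le0.18$.* The maximum in (26) is at most $1-5t$, so $D\le3.3-11t$. By (18), it suffices that

$$(4-14t-14t^2)(3-6t-t^2)-2(1-9t^2)(3.3-11t)=5.4-44t+97.4t^2-100t^3+14t^4$$

be positive. This polynomial decreases on $[0,0.18]$, and exceeds $0.06$ at $t=0.18$.

*Case $0.18<t\le t_c-b/10$.* The maximum in (26) is zero, and

$$4-14t-14t^2=14(t_c-t)(1+t+t_c)\ge1.4\,b\,(1+t+t_c).$$

It suffices that

$$1.4\,(1+t+t_c)>(1+3t)D=3-\tfrac56t-28t^2+\tfrac92t^3 .$$

On the interval considered, the left side increases and the right side decreases. At $t=0.18$ they equal $1.976\ldots$ and $1.969\ldots$, respectively.

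Hence $\mathcal A>0$ in both cases.

### 4.4 Orbits with $t>\max(0.18,\ t_c-b/10)$

We show that these orbits require $\chi>\chi_c$. Since $r_s>1$, there is a unique $q>0$ with

$$r_s=1+2q+q^2/\gamma .$$

Then $\gamma(r_s-b)=(\gamma+q)^2$ and $E^2T_0=r_s(r_s-b)\gamma h$. With (20),

$$d\equiv\sqrt{V(r_s)-\beta K}-E\sqrt{T_0}=\sqrt{\frac{r_s}{1-t}}\;\big[1-t-(1+t)q\big].$$

Expanding in $q$ gives

$$y_0^2+d^2=1-f(q),\qquad f(q)=q^2(c_2-2c_3q-c_4q^2),\tag{27}$$

where

$$c_2=4-h-\frac{1+t}\gamma,\qquad c_3=h-\frac{1-t}\gamma=\frac{k-1}\gamma,\qquad c_4=\frac k{\gamma^2}.$$

Note from (17) that $r_sV''(r_s)=2\gamma c_2/(1+t)$.

If $d<0$, then $r_s\ge(1+q)^2>4/(1+t)^2$. This would give $\chi^2\ge tr_s^2>16t/(1+t)^4>1$ for $0.18<t<1/3$, which is excluded. Hence $d\ge0$. Since $C>V(r_s)$, equations (6) and (27) give, for either sign in (6),

$$\chi^2\ge1-f(q).\tag{28}$$

Let a star denote values at $(t,b)=(t_c,0)$, so that

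$$c_2^*=3-k_c,\qquad c_3^*=k_c-1,\qquad c_4^*=k_c .$$

The maximum of $f^*$ over $q>0$ is attained at $q=(3-k_c)/(2k_c)$, and equals

$$\max f^*=\frac{(3-k_c)^3(1+k_c)}{16k_c^3}=1-\chi_c^2 .\tag{29}$$

It remains to prove $f(q)<\max f^*$. We need three estimates on the coefficients.

First, $b\le b_{\max}(0.18)<0.49$, so that

$$c_3>1.69-0.82/0.51>0 .$$

Second, $h$ and $k_0$ are increasing and convex. Their slopes at $t_c$ are smaller than $5.79$ and $6.79$, respectively. Therefore

$$c_4\ge\frac{k_0(t)}\gamma\ge\frac{k_c-0.679\,b}{1-b}\ge c_4^* .$$

Third, for $0\le s\le0.57$, the combination

$$c_2-sc_3=4-(1+s)h(t)-\frac{1-s+(1+s)t}{1-b}$$

decreases with $t$. Replace $t$ by $t_c-b/10$, and use $h(t_c-b/10)\ge h(t_c)-0.579\,b$. This gives

$$\begin{aligned}(c_2-sc_3)-(c_2^*-sc_3^*)&\le0.579(1+s)\,b-\big[1-s+(1+s)(t_c-0.1)\big]\frac b{1-b}\\&\le(1.448\,s-0.552)\,b-0.63\,b^2 .\end{aligned}\tag{30}$$

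In the last step we used $b/(1-b)\ge b+b^2$, and the fact that the square bracket exceeds $0.63$.

For $0<q\le0.19$, take $s=2q\le0.38$. The right side of (30) is negative. Together with $c_4\ge c_4^*$, this gives $f(q)<f^*(q)$.

For $q\ge0.19$, take $s=0.57$. The right side of (30) is less than $0.03$, and $c_2^*-0.57c_3^*<0.104$. Since $c_3$ and $c_4$ are positive,

$$\frac{f'(q)}{2q}=c_2-3c_3q-2c_4q^2<0.134-2(0.19)^2(2.2)<0 .$$

Thus $f(q)\le f(0.19)<f^*(0.19)$.

In both ranges $f(q)<1-\chi_c^2$, and (28) gives $\chi>\chi_c$. Together with Section 4.3, this proves statement 1.

### 4.5 Reversed tides for $\chi>\chi_c$

Fix $\chi\in(\chi_c,1]$. Start with $b=0$ and $t$ slightly above $t_c$. By (25) and (29),

$$g(k,t)<0,\qquad c_2>0,\qquad\max f>1-\chi^2 .$$

Choose $q$ on the decreasing branch of $f$ such that $f(q)=1-\chi^2$. These properties persist for small $b>0$, with $q$ depending continuously on $b$.

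Given $(t,b,q)$, define

$$r_s=1+2q+q^2/\gamma,\qquad y_0^2=tr_s^2,\qquad K=kr_s^2,\qquad\beta=b/r_s,\qquad C=V(r_s),$$

$$E=\sqrt{1-\beta},\qquad\chi L=\sqrt{T_0(C-\beta K)}-E(K-\chi^2).$$

By (27), the quadratics (4) and (5) agree at $x=-y_0^2$ and $x=-K$. They also have the same leading coefficient, so they coincide. These constants therefore describe a spherical geodesic of radius $r_s$, which is unstable because $c_2>0$.

At $b=0$,

$$P(r_s)=\frac{2(1+t)}{1-t}\,r_s^{3/2}\big(\sqrt{r_s}-1\big)>0 .$$

For small $b$, the geodesic is thus future-directed, and $\Delta(r_s)=P^2/S>0$. Since $r_s>1$, it lies outside the horizon. The polar weight becomes uniform as $b\to0$, so $H(r_s)<0$ for small $b$. Fix such a $b>0$.

The quartic $R$ has a double root at $r_s$ and a root at or inside the inner horizon. Its remaining root is simple and larger than $r_s$, since $R''(r_s)>0$ and $R\to-\infty$. Now increase $K$ by a small $\delta>0$ at fixed $\chi,E,L$. This changes $R$ into $R-\delta\Delta$, and produces a bound orbit whose pericenter tends to $r_s$ as $\delta\to0$.

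In this limit $\int dr/\sqrt R$ diverges, while its part outside any neighborhood of $r_s$ stays bounded. Hence

$$\langle H\rangle_r\to H(r_s)<0 ,$$

and $\mathcal A<0$ for small $\delta$. By continuity, $\mathcal A<0$ on an open set, almost all of whose orbits are non-resonant.

Equatorial orbits have $H=r^{-1}+3Kr^{-3}>0$. Since the bound orbits form a connected set, $\mathcal A$ vanishes on some of them. This proves statement 2.

The limiting orbit at $\chi=\chi_c$ is marginally bound and spherical, with $r_s=4/(1+3t_c)^2\simeq1.391$ and $\iota\simeq42.3^\circ$.

### 4.6 Stable spherical orbits

Let such an orbit have radius $r_0$, and define $t,k,b,q$ with $r_0$ in place of $r_s$. Now $V'(r_0)=0$ and $V(r_0)=C$, so (17), (20) and (27) still hold. Also $\gamma>0$, because $K>y_0^2$.

Equation (6) gives $f(q)\ge1-\chi^2\ge0$, whereas stability gives $c_2\le0$. Since $c_4>0$ and $q>0$, it follows that $c_3<0$, that is, $k<1$.

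The bounds $y_0^2/K<0.172$ and $\nu<0.015$ hold for every bound orbit. With $t'=y_0^2/K$,

$$g(1,t')=2(1-t')(2-11t'+2t'^2)>0.27,\qquad\nu\,(4+3t')(1+t')^{7/2}<0.12 .$$

Thus $\Gamma(1,t')>0$. Applying (24) with $\sigma=k$ gives $H(r_0)>0$, which proves statement 3.

## 5 Scenarios of physical interest

**Binaries near a rapidly rotating black hole.** The critical spin is below the value $0.998$ reached by thin-disk accretion [20]. The orbits constructed in Section 4.5 are inclined and eccentric, and whirl close to the hole near pericenter. On them, the mean tide stretches along $\boldsymbol\ell$ and compresses in the orthogonal plane. All the rates (14) change sign; for example, the node of a prograde inner orbit advances. On a non-resonant orbit with $\mathcal A=0$, both mean quadrupolar tidal matrices vanish.

By itself, the reversal runs the Lidov–Kozai cycles backward. It has a further effect when the binary's own relativistic apsidal rate $\dot\omega_{\rm E}=3n_{\rm b}M/a$ is comparable to $|\mathcal A|/n_{\rm b}$. Add this rate to (14) in the usual way [10], and put

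$$\epsilon=\frac{4n_{\rm b}\dot\omega_{\rm E}}{3\mathcal A}.$$

Linearizing in $e\cos\omega$ and $e\sin\omega$ gives the squared growth rate

$$\Big(\frac{3\mathcal A}{4n_{\rm b}}\Big)^2(2+\epsilon)\,(5\sin^2I-2-\epsilon).$$

A circular inner orbit is therefore exponentially unstable exactly when

$$0<2+\epsilon<5\sin^2I .\tag{31}$$

For $\chi\le\chi_c$, we always have $\epsilon>0$, so the apsidal precession raises the critical inclination above $39.2^\circ$. For $\mathcal A<0$ and $-2<\epsilon<0$ it lowers it, and the critical inclination tends to zero as $\epsilon\to-2$. We have not estimated how often real binaries reach these orbits.

**Solar-system orbiters.** The full mean (11) is attained only over times long compared with the relativistic precession periods of the outer orbit. Missions such as those considered in [1] are much shorter. The slowly varying non-axisymmetric terms, which include the Mashhoon–Theiss effect [21], do not average out for them and are not computed here.

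The axial element is simpler. To first order in $\chi$, the function $\mathrm{Re}\,F$ depends on $r$ alone, so its mean is attained after one radial period. Table 1 thus gives the complete gravitoelectric and gravitomagnetic corrections to that element on mission timescales as well. It does not alter the conclusion of [1] that Newtonian systematic errors dominate.

## 6 Summary and conclusions

We obtained the secular quadrupolar tide on a small binary for all non-resonant bound Kerr geodesics. The direct and indirect relativistic effects of the outer motion are contained, to all orders, in the amplitude $\mathcal A$ of (11)–(13). The inner orbit obeys the Lidov–Kozai equations about the Killing–Yano direction, and the mean magnetic tide vanishes.

The Newtonian sign of the mean tide holds on all bound orbits exactly up to the algebraic spin $\chi_c=0.99535\ldots$. Above it, the mean tide can vanish or reverse, though never on a stable spherical orbit.

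The calculation treats the center of mass as a test body, and is of first order in the quadrupolar tide. Resonant outer orbits, higher multipoles and radiation reaction are outside its scope. The omitted terms will set the residual evolution near $\mathcal A=0$.
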